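\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{main}{Theorem}

\begin{document}

\title{Symmetric doubling maps and the frequency of 0: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The symmetric doubling maps $S_\eta$, $\eta\in[1,2]$, produce binary expansions with digits $-1$, $0$ and $1$. Dajani and Kalle proved that the typical frequency of the digit 0 is at most $\frac23$, with equality exactly for $\eta\in\big[\frac65,\frac32\big]$. We obtain this by computing the preimage of a single set: for $\eta\le\frac32$ the frequency equals $\frac23$ minus the invariant measure of $\{|x|>\frac56\eta\}$. The argument uses neither matching nor a formula for the invariant density. We also give short direct proofs of their other two main theorems, on the matching intervals and on the continuity and the explicit form of the frequency.
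\end{abstract}

\section{Introduction}

When the digit $-1$ is allowed next to $0$ and $1$, a number has many expansions in base 2, and one can ask for an expansion with few non-zero digits. Such expansions of small {\em Hamming weight} speed up arithmetic and have been studied since the work of Reitwiesner \cite{Rei60}. In \cite{DK20} Dajani and Kalle examined a one-parameter family of algorithms that produce signed binary expansions. Put
\[ d(x)=\begin{cases} -1, & \text{if } x<-\frac12,\\ 0, & \text{if } x\in M:=\big[-\frac12,\frac12\big],\\ 1, & \text{if } x>\frac12.\end{cases}\]
For $\eta\in[1,2]$ the {\em symmetric doubling map} $S_\eta:[-1,1]\to[-1,1]$ is
\[ S_\eta(x)=2x-d(x)\eta.\]
The digits $d_{\eta,n}(x)=d(S_\eta^{n-1}(x))$ satisfy $x=\eta\sum_{n\ge1}d_{\eta,n}(x)2^{-n}$.

\vskip .2cm
For $\eta>1$ the map $S_\eta$ has exactly one absolutely continuous invariant probability measure $\mu_\eta$. For $\eta=1$ we let $\mu_1$ be normalised Lebesgue measure, as in \cite{DK20}. Write $f_\eta$ for the density of $\mu_\eta$. For Lebesgue almost every $x$ the digit 0 occurs in $(d_{\eta,n}(x))_{n\ge1}$ with frequency
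\[ F(\eta):=\mu_\eta(M).\]
These facts are proved in Proposition~\ref{p:density}.

\vskip .2cm
The shape of $f_\eta$ is governed by the {\em matching index}
\[ m(\eta)=\inf\{m\ge1 \, : \, S_\eta^m(1)=S_\eta^m(1-\eta)\}.\]
Let $\mathcal N=\{\eta\in[1,2] \, : \, m(\eta)=\infty\}$. For a word $w=w_1\cdots w_m\in\{0,1\}^m$ put $v_n=\sum_{j=1}^n w_j2^{-j}$, $0\le n\le m$, and
\[ J_w=\{\eta\in[1,2] \, : \, m(\eta)=m \text{ and } d_{\eta,n}(1)=w_n \text{ for } 1\le n\le m\}.\]
The non-empty sets $J_w$ are the {\em matching intervals}. We give new proofs of the three main theorems of \cite{DK20}, which we state with all constants written out.

\begin{main}\label{t:intervals}
The set $\mathcal N$ has Lebesgue measure 0 and Hausdorff dimension 1, and $[1,2]\setminus\mathcal N$ is the disjoint union of the matching intervals. They are $J_1=\big(\frac32,2\big]$ and, for $m\ge2$ and $J_w\neq\emptyset$,
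\[ J_w=\Big(\frac{2^m+1}{2^mv_m+1},\ \frac{2^m-1}{2^mv_m-1}\Big).\]
For $\eta\in J_w$ the density $f_\eta$ is a step function. Extended by 0 to $\mathbb R$, it has exactly $4m$ jumps, except at the single parameter $\eta=1/v_m$, where it has $4m-2$.
\end{main}

The exception is not mentioned in \cite[Theorem 1]{DK20}. It concerns only countably many parameters, and adding these to $\mathcal N$ changes neither its measure nor its dimension. On each matching interval the frequency has a closed form.

\begin{main}\label{t:formula}
The function $F$ is continuous on $[1,2]$. For $\eta\in J_w$,
\[ F(\eta)=\frac{2^{m-1}}{2^m-1}\Big(\frac c\eta+K\Big),\quad\text{where}\quad c=m-2\sum_{j=1}^{m-1}w_j,\quad K=2v_{m-1}+\sum_{j=1}^{m-1}(2w_j-1)v_{j-1}.\]
In particular, $F$ is monotone on each matching interval.
\end{main}

The central result identifies the parameters that give the most zeros.

\begin{main}\label{t:max}
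For all $\eta\in[1,2]$ we have $F(\eta)\le\frac23$. Equality holds if and only if $\eta\in\big[\frac65,\frac32\big]$.
\end{main}

In \cite{DK20} Theorem~\ref{t:max} is deduced from the other two theorems. The matching intervals are identified with those of Nakada's $\alpha$-continued fractions using \cite{CT12,BCIT13}, the plateau is transferred from the entropy plateau of \cite{KSS12}, and the strict inequality for $\eta<\frac65$ comes from a long case analysis of the words $w$. We replace all of this by the identity
\begin{equation}\label{q:identity}
F(\eta)=\frac23-\mu_\eta\Big(\Big\{x\in[-1,1] \, : \, |x|>\frac{5\eta}6\Big\}\Big),\qquad 1\le\eta\le\frac32.
\end{equation}
The set on the right is empty exactly when $\eta\ge\frac65$. The proof of \eqref{q:identity} uses only that $\mu_\eta$ is invariant and that it is uniformly distributed modulo $\eta$.

\vskip .2cm
Several ingredients are due to others. The behaviour of two orbits at distance $\eta$, the link between $S_\eta^n(1)$ and the doubling map, and the argument for matching almost everywhere come from \cite[Section 2]{DK20}. The density formula \eqref{q:density} is derived there from work of Kopf \cite{Kop90}; we verify it directly. The value $F(\frac32)=\frac23$ goes back to \cite{DKL06}, and the methods of \cite{DK20} were carried over to other families in \cite{DKM21,DS23}. The constants $\frac13$, $\frac23$ and $\frac56$ in our proof were found by asking which digit choices keep the Hamming weight minimal. For that point of view see \cite{HP06,FS08}, and also Nakada \cite{Nak22}, who used shortest expansions to settle the corresponding maximality question for $\alpha$-continued fractions. Finally, $S_\eta$ is the remainder map of binary SRT division with divisor $\frac\eta2$. As we recall it, the optimality of the divisors in $\big[\frac35,\frac34\big]$ already appears in that setting in \cite{Fre61,Met62}, and the ergodic theory of SRT division is treated in \cite{MP05}. We have not re-examined these three papers, and no proof below depends on any of the works cited in this paragraph. We have not seen \eqref{q:identity} elsewhere.

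\vskip .2cm
Section 2 contains the projection onto the doubling map, the invariant density and the size of $\mathcal N$. Theorems~\ref{t:intervals}, \ref{t:formula} and \ref{t:max} are proved in Sections 3, 4 and 5 respectively. The argument in Section 5 needs only Lemma~\ref{l:project} and can be read directly after it.

\section{First results on matching and the invariant measure}

\subsection{Preliminaries on the doubling map}
We write $\lambda$ for Lebesgue measure, both on $\mathbb R$ and on $\mathbb T=\mathbb R/\mathbb Z$, and $\|y\|$ for the distance from $y$ to the nearest integer. The doubling map $D(y)=2y$ on $\mathbb T$ is ergodic for $\lambda$. Hence almost every $D$-orbit is dense, and $\lambda$ is the only absolutely continuous $D$-invariant probability measure.

When $\eta$ is fixed we write $S=S_\eta$. This map is odd, and the projection $\pi(x)=x/\eta \pmod 1$ from $[-1,1]$ onto $\mathbb T$ satisfies
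\[ \pi\circ S=D\circ\pi.\]

\begin{lemma}\label{l:project}
Let $\eta\in[1,2]$ and let $\mu$ be an absolutely continuous $S$-invariant probability measure. Then $\mu\circ\pi^{-1}=\lambda$. In particular, $\mu(\{x \, : \, \|x/\eta\|\le s\})=2s$ for $0\le s\le\frac12$.
\end{lemma}

\begin{proof}
The probability measure $\mu\circ\pi^{-1}$ is absolutely continuous and $D$-invariant.
\end{proof}

\subsection{Matching and the invariant density}
For $\eta>1$ a fibre of $\pi$ is either a single point or a pair $\{x-\eta,x\}$ with $x\in[\eta-1,1]$.

\begin{lemma}\label{l:pair}
Let $\eta\in(1,2]$ and $x\in[\eta-1,1]$. If $\frac12<x<\eta-\frac12$, or equivalently $\|x/\eta\|>\frac1{2\eta}$, then $S(x-\eta)=S(x)$. Otherwise $S(x-\eta)=S(x)-\eta$, and so $S(x)\in[\eta-1,1]$.
\end{lemma}

\begin{proof}
We have $d(x)\in\{0,1\}$ and $d(x-\eta)\in\{-1,0\}$, and these digits are not both 0 because $\eta>1$. So $S(x)-S(x-\eta)=(2-d(x)+d(x-\eta))\eta$ is 0 if $x>\frac12$ and $x-\eta<-\frac12$, and it is $\eta$ otherwise.
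\end{proof}

Put $a_n=S^n(1)$ and $z_n=\|a_n/\eta\|=\|2^n/\eta\|$. Iterating the lemma from $x=1$ gives
\begin{equation}\label{q:index}
m(\eta)=1+\inf\Big\{n\ge0 \, : \, z_n>\frac1{2\eta}\Big\},
\end{equation}
and shows that for $0\le n<m(\eta)$ the interval
\[ I_n=[a_n-\eta,\,a_n]\]
lies in $[-1,1]$. Both statements also hold for $\eta=1$, where $m(\eta)=\infty$ and $I_n=[0,1]$ for all $n$. We now show that $\mu_\eta$ is an average of the uniform distributions on the intervals $\pm I_n$.

\begin{prop}\label{p:density}
Let $\eta\in[1,2]$ and $m=m(\eta)\le\infty$. Put $\phi_n=1_{I_n}+1_{-I_n}$ and $\sigma=\sum_{0\le n<m}2^{-n}$. Then
\begin{equation}\label{q:density}
f_\eta=\frac1{2\eta\sigma}\sum_{0\le n<m}2^{-n}\phi_n
\end{equation}
is an even invariant probability density with $0<f_\eta\le1$ on $[-1,1]$. For $\eta>1$ it is the only invariant probability density, and $f_1=\frac12$ is the only even one. For Lebesgue almost every $x$ the frequency of the digit 0 is $F(\eta)$.
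\end{prop}

\begin{proof}
The function $f_\eta$ is even, and it has integral 1 since $\int\phi_n\,d\lambda=2\eta$. The bounds follow from $\phi_0\ge1$ and $\phi_n\le2$.

Let $\mathcal Lg(y)=\frac12\sum_{S(x)=y}g(x)$ be the Perron-Frobenius operator. Cut $I_n$ at those of the points $\pm\frac12$ that it contains and apply $S$ to the pieces. This gives, almost everywhere,
\[ 2\mathcal L1_{I_n}=\begin{cases}
1_{[2a_n-\eta,\,\eta-1]}+1_{[-1,\,2a_n]}=1_{I_{n+1}}+1_{-I_0}, & \text{if } a_n\le\frac12,\\[2pt]
1_{[2a_n-2\eta,\,1]}+1_{[1-\eta,\,2a_n-\eta]}=1_{I_{n+1}}+1_{I_0}, & \text{if } a_n\ge\eta-\frac12,\\[2pt]
1_{[2a_n-\eta,\,\eta-1]}+1_{[-1,1]}+1_{[1-\eta,\,2a_n-\eta]}=\phi_0, & \text{if } \frac12<a_n<\eta-\frac12.
\end{cases}\]
The last case occurs exactly when $n=m-1$. As $S$ is odd, we get $\mathcal L\phi_n=\frac12(\phi_{n+1}+\phi_0)$ for $n<m-1$, and $\mathcal L\phi_{m-1}=\phi_0$ if $m<\infty$. Multiply by $2^{-n}$ and add. Each $\phi_n$ with $n\ge1$ receives the coefficient $2^{-n}$, and $\phi_0$ receives $\sum_{n<m-1}2^{-n-1}+2^{1-m}=1$. Hence $\mathcal Lf_\eta=f_\eta$.

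Let $\eta>1$ and let $A=S^{-1}(A)$ be a Borel set. For almost every $x\in[\eta-1,1]$ the $D$-orbit of $\pi(x)$ enters the non-empty open set $\{y \, : \, \|y\|>\frac1{2\eta}\}$. By Lemma~\ref{l:pair} the orbits of $x$ and $x-\eta$ then merge, so $1_A(x)=1_A(x-\eta)$. Thus $1_A=g\circ\pi$ almost everywhere for some measurable $g$ on $\mathbb T$. The invariance of $A$ gives $g\circ D=g$ almost everywhere, so $g$ is constant. Therefore the measure with density $f_\eta$ is ergodic. It is also equivalent to $\lambda$, so it is the only absolutely continuous invariant probability measure, and Birkhoff's Ergodic Theorem gives the frequency.

The map $S_1$ acts as the doubling map on each of $[-1,0)$ and $(0,1]$. So every invariant density is constant on both halves, and on both halves the typical frequency of 0 is $\frac12=F(1)$.
\end{proof}

\subsection{The size of the non-matching set}

\begin{prop}\label{p:size}
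The set $\mathcal N$ has Lebesgue measure 0 and Hausdorff dimension 1.
\end{prop}

\begin{proof}
We use the bi-Lipschitz change of parameter $t=1/\eta\in\big[\frac12,1\big]$. By \eqref{q:index}, $\eta\in\mathcal N$ if and only if $z_n=\|2^nt\|\le\frac t2$ for all $n\ge0$. This fails whenever $t<1$ has a dense $D$-orbit, so $\lambda(\mathcal N)=0$.

Fix $k\ge3$. Consider the numbers $t$ whose binary expansion is $1^k$ followed by an infinite concatenation of blocks $01u$ with $u\in\{0,1\}^{k-2}$. They form an affine copy of a self-similar set with $2^{k-2}$ pieces of ratio $2^{-k}$ that satisfies the open set condition. Its dimension is therefore $\frac{k-2}k$, see \cite{Hut81}. After the first digit such an expansion never has $k$ equal digits in a row, so $z_n\ge2^{-k}\ge1-t$ for all $n\ge1$. If $z_n>\frac t2$ for some $n\ge0$, then $z_{n+1}=1-2z_n<1-t$, which is impossible. So $1/t\in\mathcal N$ for all these $t$. Now let $k\to\infty$.
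\end{proof}

\section{The matching intervals}
Both the endpoints of $J_w$ and the number of jumps of $f_\eta$ come from the following observation.

\begin{lemma}\label{l:distinct}
If $m=m(\eta)<\infty$, then $z_0,\ldots,z_{m-1}$ are distinct and $z_n<\frac1{2\eta}$ for $n\le m-2$.
\end{lemma}

\begin{proof}
We have $z_{n+1}=\|2z_n\|$. So $z_k=z_n$ with $k<n\le m-1$ would give $z_{m-1}=z_{m-1-(n-k)}$, contradicting \eqref{q:index}. If $z_n=\frac1{2\eta}$ for some $n\le m-2$, then $z_{n+1}=z_0$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intervals}]
The size of $\mathcal N$ is given by Proposition~\ref{p:size}. If $m(\eta)=m<\infty$, then $\eta>1$ and $a_0,\ldots,a_{m-1}$ are positive, so $\eta$ lies in exactly one set $J_w$. Its word has $w_1=w_m=1$.

Fix $w$ with $J_w\neq\emptyset$ and put $\ell_n(\eta)=2^n(1-\eta v_n)$. This is the value of $a_n$ when the first $n$ digits of 1 are $w_1,\ldots,w_n$. By Lemma~\ref{l:pair} and induction on $n$, a parameter $\eta\in(1,2]$ lies in $J_w$ if and only if
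\begin{itemize}
\item[(a)] for $0\le n\le m-2$ we have $\ell_n(\eta)\le\frac12$ if $w_{n+1}=0$, and $\ell_n(\eta)\ge\eta-\frac12$ if $w_{n+1}=1$;
\item[(b)] $\frac12<\ell_{m-1}(\eta)<\eta-\frac12$.
\end{itemize}
Since $2^mv_{m-1}=2^mv_m-1$, condition (b) describes exactly the interval in the statement of the theorem. Call this interval $U$. The inequalities (a) are weak, so $J_w$ is closed in $U$. By Lemma~\ref{l:distinct} they are strict at every point of $J_w$, so $J_w$ is also open in $U$. Hence $J_w=U$.

For $\eta\in J_w$ the sum \eqref{q:density} is finite, so $f_\eta$ is a step function. Each interval $\pm I_n$ has 0 in its interior, so no jumps cancel. Thus $f_\eta$ jumps exactly at the points
\[ \{\pm a_n,\ \pm(\eta-a_n)\}=\{\pm\eta z_n,\ \pm\eta(1-z_n)\},\qquad 0\le n<m.\]
By Lemma~\ref{l:distinct} these are $4m$ different points, unless $z_{m-1}=\frac12$, in which case there are $4m-2$. Finally, $z_{m-1}=\frac12$ means $\ell_{m-1}(\eta)=\frac\eta2$, that is, $\eta=1/v_m$. This parameter satisfies (b), so it lies in $J_w$.
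\end{proof}

\begin{remark}
The proof also shows which words occur. A word with $w_1=w_m=1$ has $J_w\ne\emptyset$ if and only if $\|2^nv_m\|\le\frac12v_m$ for $0\le n\le m-2$. For necessity apply \eqref{q:index} to $1/v_m\in J_w$. Conversely, under this condition $\eta=1/v_m$ has $m(\eta)=m$ and $z_{m-1}=\frac12$. So it is the exceptional parameter of its own matching interval, and the word of that interval must be $w$.
\end{remark}

\section{Continuity and a formula for the frequency}
The discontinuities of $S_\eta$ do not move with $\eta$, so $|S_\eta(x)-S_{\eta'}(x)|\le|\eta-\eta'|$ for all $x$. Together with the bound $f_\eta\le1$ this is enough for continuity.

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Let $\eta_k\to\eta$. Since $0\le f_{\eta_k}\le1$, every subsequence of $(f_{\eta_k})$ has a further subsequence with a weak-$*$ limit $f$ in $L^\infty([-1,1])$. This limit is an even probability density. If $g$ is continuous, then $g\circ S_{\eta_k}\to g\circ S_\eta$ uniformly, so we can pass to the limit in
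\[ \int(g\circ S_{\eta_k})f_{\eta_k}\,d\lambda=\int gf_{\eta_k}\,d\lambda.\]
Hence $f$ is invariant for $S_\eta$, and $f=f_\eta$ by Proposition~\ref{p:density}. So the whole sequence converges weak-$*$ to $f_\eta$. Integrating over $M$ gives $F(\eta_k)\to F(\eta)$.

Now let $\eta\in J_w$. Then $M\subseteq I_{m-1}$. For $n\le m-2$ the length of $I_n\cap M$ is $\frac12+a_n$ if $w_{n+1}=0$, and $\frac12+\eta-a_n$ if $w_{n+1}=1$. With $a_n=2^n(1-\eta v_n)$, formula \eqref{q:density} yields
\[ \begin{split}
\eta\sigma F(\eta)&=\sum_{n=0}^{m-1}2^{-n}\lambda(I_n\cap M)\\
&=2^{1-m}+\sum_{n=0}^{m-2}\Big(2^{-n-1}+2^{-n}w_{n+1}\eta+(1-2w_{n+1})(1-\eta v_n)\Big)=c+K\eta.
\end{split}\]
Since $\sigma=(2^m-1)/2^{m-1}$, this is the stated formula.
\end{proof}

\section{The maximum of the frequency}
In this section $\mu$ is any absolutely continuous $S_\eta$-invariant probability measure. Consider the following subsets of $[-1,1]$:
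\[ A=\Big\{|x|>\frac{2\eta}3\Big\},\qquad B=\Big\{|x|>\frac{5\eta}6\Big\},\qquad C=\Big\{|x|\le\frac\eta3\Big\}.\]

\begin{prop}\label{p:identity}
If $1\le\eta\le\frac32$, then $\mu(M)=\frac23-\mu(B)$.
\end{prop}

\begin{proof}
We compute $S^{-1}(A)$. If $x\in M$, then $S(x)=2x$, which lies in $A$ exactly when $x\notin C$. If $x>\frac12$, then $S(x)=2x-\eta>-\frac12$, which lies in $A$ exactly when $x>\frac{5\eta}6$. The case $x<-\frac12$ is symmetric. Hence
\begin{equation}\label{q:preimage}
S^{-1}(A)=(M\setminus C)\cup B.
\end{equation}
Here $B\cap M=\emptyset$, and $C\subseteq M$ because $\eta\le\frac32$. Invariance gives $\mu(A)=\mu(M)-\mu(C)+\mu(B)$, so
\[ \mu(M)+\mu(B)=\mu(A)+\mu(C).\]
Apart from the points $\pm\frac{2\eta}3$, the disjoint union $A\cup C$ is the set $\{x \, : \, \|x/\eta\|\le\frac13\}$. By Lemma~\ref{l:project} it has measure $\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
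Take $\mu=\mu_\eta$.

If $\eta>\frac32$, then $\eta-\frac12>1$, so $M=\{x\in[-1,1] \, : \, \|x/\eta\|\le\frac1{2\eta}\}$. Lemma~\ref{l:project} gives $F(\eta)=\frac1\eta<\frac23$.

If $\frac65\le\eta\le\frac32$, then $B$ is empty and Proposition~\ref{p:identity} gives $F(\eta)=\frac23$.

If $1\le\eta<\frac65$, we have to show that $\mu(B)>0$. This is clear from $f_\eta>0$, but the density is not needed. The interval $E=\big(\frac{5\eta}{48},\frac18\big)$ is non-empty and $S^3(E)=8E\subseteq B$, so $\mu(E)\le\mu(B)$. Any other point of $[-1,1]$ with the same projection as $x\in E$ equals $x-\eta$, and $\eta-x>\eta-\frac18>\frac{5\eta}6$. So $\pi^{-1}(\pi(E))\subseteq E\cup B$, and Lemma~\ref{l:project} gives
\[ 0<\lambda(\pi(E))\le\mu(E)+\mu(B)\le2\mu(B).\]
Hence $F(\eta)<\frac23$ by Proposition~\ref{p:identity}.
\end{proof}

\begin{remark}
Inserting \eqref{q:density} into Proposition~\ref{p:identity} gives one formula for all $\eta\in\big[1,\frac32\big]$, with or without matching. The endpoints of $I_n$ have absolute values $\eta z_n$ and $\eta(1-z_n)$, so $\lambda(I_n\cap B)=\eta\max\{\frac16-z_n,0\}$ and
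\[ F(\eta)=\frac23-\frac1\sigma\sum_{0\le n<m(\eta)}2^{-n}\max\Big\{\frac16-\Big\|\frac{2^n}\eta\Big\|,\,0\Big\}.\]
For example, on $J_{111}=\big(\frac98,\frac76\big)$ only the term $n=0$ is non-zero. We find $F(\eta)=\frac47\big(2-\frac1\eta\big)$, in agreement with Theorem~\ref{t:formula}.
\end{remark}

\begin{remark}
For $1\le\eta\le\frac32$, equation \eqref{q:preimage} says that $1_M+1_B=1_{A\cup C}+1_A\circ S-1_A$ at every point. Summing along an orbit shows the following whenever $x/\eta$ is normal in base 2. The upper frequency of 0 in the expansion of $x$ is at most $\frac23$, and for $\eta\in\big[\frac65,\frac32\big]$ the frequency exists and equals $\frac23$.
\end{remark}

\end{document}
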